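\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\g{\mathfrak}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathscr D}
\def\P{\mathscr P}
\def\W{\mathscr W}
\def\M{\mathscr M}
\def\Cu{\mathscr C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\N{\mathcal N}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Factorization of covariant distributions]{On the factorization of
covariant distributions in reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when every covariant distribution on a real reductive
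Lie algebra is a finite sum of covariant polynomials with invariant
distributions as coefficients. This settles a problem of Bouaziz. The answer
is always positive for the adjoint representation, and it is positive for all
representations if and only if no simple ideal belongs to an explicit list.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g g$ be a real reductive Lie algebra, $G$ its connected adjoint group
and $V$ a finite dimensional representation of the complex adjoint group. A
$V$-valued distribution on $\g g$ is called covariant when it intertwines the
actions of $G$ on test functions and on $V$. The simplest examples are the
products $\theta P$, where $\theta$ is an invariant scalar distribution and
$P:\g g\to V$ is a covariant polynomial.

For linear actions of compact groups, such products span all covariant
distributions. This is due to A.I.~Oksak \cite{O} for cofree actions and to
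A.~Saidi \cite{S} in general. In the noncompact setting, P.~Lavaud \cite{La}
studied the covariant distributions with nilpotent support on $sl(2,\R)$. By
a theorem of Kostant \cite{K}, the covariant polynomials from $\g g$ to $V$
have a finite basis $P_1,\ldots,P_r$ over the invariant ones, and A.~Bouaziz
(\cite{B}, Probl\`eme 1) raised the following question.

\smallskip
{\it Given a covariant distribution $T$, can one find invariant distributions
$\theta_1,\ldots,\theta_r$ with $T=\theta_1P_1+\cdots+\theta_rP_r$?}
\smallskip

He answered it positively for $\g g=sl(2,\R)$. For general $\g g$ and
$V=\g g$, he obtained such an expression with coefficients $\theta_i$ that
need not be invariant. We know of no later progress.

We give here a complete answer. For $V=\g g$ the coefficients can always be
taken invariant (Theorem \ref{adjoint}). The answer is positive for all $V$ if
and only if $\g g$ has no simple ideal in the following list (Theorem
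\ref{list}):
\begin{itemize}
\item[(a)] $so(p,q)$, with $p\geq 6$ even and $q\geq 3$ odd;
\item[(b)] $so(p,q)$, with $p\geq 10$ and $q\geq 6$ both even;
\item[(c)] the complex simple Lie algebras, regarded as real ones, of type
$B_n$ ($n\geq4$), $C_n$ ($n\geq 6$), $D_n$ ($n\geq 8$), $G_2$, $F_4$ or $E_8$.
\end{itemize}
For each individual pair $(\g g,V)$, the question is decided by explicit
finite character sums (Theorem \ref{crit} and Proposition \ref{mult}). The
same results hold for tempered distributions. In Section \ref{so63} we write
down a covariant measure on $so(6,3)$, with values in $\Lambda^3\R^9$, which
has no factorization.

We first divide by the discriminant, using a theorem of Bouaziz and Kamoun
\cite{BK}. This identifies the factorizable distributions with the Springer
component in Gunningham's decomposition of equivariant $D$-modules \cite{Gu}.
The other components come from Lusztig's cuspidal local systems \cite{L1}, and
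it remains to find which of them occur in distributions on a given real form.
The induction used for this, by descent and Fourier transform, follows a
method of Harish-Chandra. A similar reduction to the nilpotent cone, for
algebraic $D$-modules, appears in \cite{BGR}.

\section{Notation}\label{notation}

The induction requires a slightly wider setting. Let $G_\C$ be a connected
complex reductive group defined over $\R$, let $G$ be an open subgroup of its
group of real points, and let $\g g_\C$ and $\g g$ be their Lie algebras. Let
$(\pi,V)$ be a finite dimensional rational representation of $G_\C$. The
situation of the introduction is called the {\it adjoint case}. It fits in
this setting once the adjoint group is multiplied by a torus acting trivially
on $\g g$ and $V$. Since $G$ is Zariski dense in $G_\C$, the two groups have
the same invariants in any rational representation, and taking invariants is
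exact. Centralizers are written $G^x$, $\g g^x$, and $A(x)$ is the component
group of $G_\C^x$.

Let $\P$ be the algebra of polynomials on $\g g_\C$, and let
$\chi_1,\ldots,\chi_\ell$ be homogeneous, algebraically independent generators
of $\P^G$ that are real on $\g g$. They define a map $\chi:\g g\to\R^\ell$,
and $\N=\chi^{-1}(0)$ is the nilpotent cone. A nondegenerate invariant
symmetric form on $\g g$ gives the gradients $\gamma_j:\g g\to\g g$ of the
$\chi_j$, the constant coefficient operators $\partial(\chi_j)$, and a Fourier
transform. The discriminant $\Delta\in\P^G$ restricts on a Cartan subalgebra
to the product of all roots. We fix a homogeneous basis $P_1,\ldots,P_r$ of
$(\P\otimes V)^G$ over $\P^G$. By \cite{K}, if $\Delta(x)\ne0$, then the
$P_i(x)$ form a basis of $V^{\g g_\C^x}$ and the $\gamma_j(x)$ form a basis of
$\g g_\C^x$.

Let $\W$ be the algebra of differential operators with polynomial coefficients
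on $\g g_\C$, and let $\tau(\xi)\in\W$ be the vector field $x\mapsto[x,\xi]$.
An {\it equivariant module} is a $\W$-module with a compatible rational action
of $G_\C$ whose differential is $\tau$. The coefficients of all covariant
distributions, for all $V$, span an equivariant module
$\M=\M(G)\subset\D'(\g g)$, and the space of covariant distributions is
$$\D'(\g g,V)^G=(\M\otimes V)^G.$$
We call $T$ {\it factorizable} if $T=\sum\theta_iP_i$ with
$\theta_i\in\D'(\g g)^G=\M^G$.

We shall use the following results.

\smallskip
D1. (\cite{BK}) A nonzero invariant differential operator with constant
coefficients maps the space of invariant tempered distributions on $\g g$ onto
itself. (The case of connected $G$ implies the general one by averaging.)

\smallskip
D2. Every equivariant module is a direct sum of submodules $M=M_0\oplus M_1$,
with $M_0=\W M^G$ and $M_1^G=0$. There is no nonzero morphism, in either
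direction, between a module generated by its invariants and a module without
nonzero invariants.

\smallskip
This is the block decomposition of (\cite{Gu}, Theorem A), combined with the
fact that $\W/\W\tau(\g g_\C)$ generates the Springer block (\cite{HK}; see
the introduction of \cite{BGR}). It follows that $M_1$ is the largest
submodule without invariants, and that $M'_i=M'\cap M_i$ for any submodule
$M'$ of $M$.

Suppose now that $\g g$ is semisimple and nonzero. Let $e\in\g g_\C$ be
nilpotent, with orbit $O$, and let $\rho$ be an irreducible representation of
$A(e)$. Let $\E$ be the flat homogeneous bundle on $O$ with fibre $\rho$ at
$e$. Put $\partial O=\overline O\setminus O$ and
$U_\C=\g g_\C\setminus\partial O$, and let $i_+\E$ be the $D$-module direct
image of $\E$ by the closed embedding $i:O\to U_\C$. Its minimal extension to
$\g g_\C$ is a simple equivariant module $\Cu(e,\rho)$. We call this module
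{\it cuspidal} when $(e,\rho)$ is a cuspidal pair in the sense of \cite{L1}.

\smallskip
C1. (\cite{L3}, \cite{M}) A simple equivariant module is cuspidal if and only
if all the $\chi_j$ and all the $\partial(\chi_j)$ act on it locally
nilpotently.

\smallskip
C2. (\cite{Gu}, Theorem A) A cuspidal module generates a block, distinct from
the Springer block and equivalent to the category of vector spaces. Thus it
has no invariants, and every surjection from an equivariant module onto it
splits.

\smallskip
C3. (\cite{L1}, \cite{L2}, \cite{M}) If $(e,\rho)$ is cuspidal, then $e$ is
distinguished and $\E$ is clean. The latter gives
$\Cu(e,\rho)=H^0(U_\C,i_+\E)$ and $H^k(U_\C,i_+\E)=0$ for $k>0$.

\section{Factorizable distributions}

\subsection{Division by the discriminant}

The following lemma is proved in the appendix.

\begin{lemma}\label{temp}
If $T\in\D'(\g g,V)^G$ and $\chi$ is bounded on the support of $T$, then $T$
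is tempered.
\end{lemma}

In particular, an element of $\M$ with support in $\N$ has finite order. It is
therefore killed by a power of any ideal of $\P$ that vanishes on its support.

\begin{prop}\label{div}
Let $M$ be $\M$, or its submodule of tempered elements, or its submodule of
elements with support in $\N$. Then $\Delta M^G=M^G$.
\end{prop}

\begin{proof}
The tempered case is the Fourier transform of D1.

Let $\theta\in\M^G$. Choose a partition of unity $(\phi_k)$ on $\R^\ell$ with
compact supports, and a locally finite family of smooth functions $\psi_k$
with $\psi_k\phi_k=\phi_k$. By Lemma \ref{temp} and the tempered case,
$(\phi_k\circ\chi)\theta=\Delta\eta_k$ with $\eta_k$ invariant. Then
$\theta=\Delta\sum_k(\psi_k\circ\chi)\eta_k$.

For the last case, let $\g h$ be a Cartan subalgebra of $\g g_\C$, with Weyl
group $W$ and Weyl algebra $\W_{\g h}$. By \cite{LS1} and \cite{LS2},
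restriction of invariant polynomials extends to an isomorphism
$\W^G/(\W\tau(\g g_\C))^G\simeq\W_{\g h}^W$. So $M^G$ is a module over
$\W_{\g h}^W$, and as such it is a direct summand of
$\W_{\g h}\otimes_{\W_{\g h}^W}M^G$. The $\chi_j$ act locally nilpotently on
this $\W_{\g h}$-module. It is thus supported at $0$, hence a sum of copies of
the Dirac module, on which every nonzero polynomial acts surjectively.
\end{proof}

\subsection{A decomposition of the covariant distributions}

\begin{lemma}\label{denom}
There is an integer $n\geq1$ such that
$\Delta^n(M\otimes V)^G\subset\sum_iM^GP_i$ for every equivariant module $M$.
\end{lemma}

\begin{proof}
At each point of the affine variety $Y=\{x\in\g g_\C:\Delta(x)\ne0\}$ we have
$$V=V^{\g g_\C^x}\oplus\sum_j\pi(\gamma_j(x))V.$$
Let $Q_i(x)\in V^*$ be the forms that vanish on the second summand and are
dual to the $P_i(x)$. They are regular and covariant on $Y$. The endomorphism
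$1-\sum P_i\otimes Q_i$ of the trivial bundle $Y\times V$ vanishes on the
kernel of the bundle map $(\pi(\gamma_j))_j$, which has constant rank. Hence
$$1=\sum_iP_i\otimes Q_i+\sum_jB_j\,\pi(\gamma_j),$$
with regular maps $B_j:Y\to\mathrm{End}(V)$. Choose $n$ so that all the
$\Delta^nQ_i$ and $\Delta^nB_j$ are polynomial.

Let $T\in(M\otimes V)^G$, so that $\pi(\xi)T=-\tau(\xi)T$ for $\xi\in\g g$.
Write $\gamma_j=\sum_k\gamma_{jk}\xi_k$ in a basis of $\g g$. The vector field
$\sum_k\gamma_{jk}\tau(\xi_k)$ is zero, since $[x,\gamma_j(x)]=0$. Thus
$\pi(\gamma_j)T=0$, and $\Delta^nT=\sum_i\langle\Delta^nQ_i,T\rangle P_i$. The
coefficients in this sum belong to $M^G$.
\end{proof}

Using D2, we put
$$F=F(G,V)=(\M_0\otimes V)^G,\qquad X=X(G,V)=(\M_1\otimes V)^G.$$

\begin{theo}\label{decomp}
We have $\D'(\g g,V)^G=F\oplus X$, with $\Delta F=F$ and $\Delta^nX=0$. For
$T\in\D'(\g g,V)^G$, the following conditions are equivalent:

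{\em(i)} $T$ is factorizable;

{\em(ii)} $T\in F$;

{\em(iii)} $T=\Delta^nS$ for some covariant distribution $S$.

\noindent If they hold and $T$ is tempered (resp.\ supported in $\N$), then
the invariant coefficients $\theta_i$ can be chosen tempered (resp.\ supported
in $\N$).
\end{theo}

\begin{proof}
Let $M$ be one of the modules of Proposition \ref{div}. If $D\in\W$ has order
$k$, then $D\Delta^{k+1}\in\Delta\W$. Since $\Delta^{k+1}M^G=M^G$, this gives
$\Delta M_0=M_0$. By exactness of invariants, $\Delta$ is surjective on
$(M_0\otimes V)^G$. Lemma \ref{denom}, applied to $M_0$ and to $M_1$, now
gives
$$(M_0\otimes V)^G=\sum_iM^GP_i,\qquad\Delta^n(M_1\otimes V)^G=0.$$
All the assertions follow, the last one because $M_0=M\cap\M_0$.
\end{proof}

The question is therefore whether $X(G,V)$ vanishes.

\subsection{Descent}

The spaces $F$ and $X$ are stable under multiplication by the functions
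$\phi\circ\chi$, with $\phi\in C^\infty(\R^\ell)$. For $F$ this follows from
Theorem \ref{decomp}. For $X$, note that the span of the
$(\phi\circ\chi)\M_1$ is stable under $\W$ by the chain rule. As a
representation of $G_\C$ it is a quotient of a sum of copies of $\M_1$. So it
has no invariants and lies in $\M_1$.

For a semisimple $s\in\g g$, let $X_s(G,V)$ be the quotient of $X(G,V)$ by the
elements that vanish on $\chi^{-1}(\Omega)$ for some neighbourhood $\Omega$ of
$\chi(s)$. Define $F_s(G,V)$ likewise. The group $G_\C^s$ is connected and
reductive, so our definitions also apply to $G^s$.

\begin{lemma}\label{descent}
Let $s_1,\ldots,s_k$ represent the $G$-orbits in $G_\C s\cap\g g$. Then
$$X_s(G,V)\simeq\bigoplus_iX_{s_i}(G^{s_i},V).$$
\end{lemma}

\begin{proof}
Put $H_s(G,V)=\varinjlim_\Omega\D'(\chi^{-1}(\Omega),V)^G$. Cutting off by
functions $\phi\circ\chi$ shows that $H_s=F_s\oplus X_s$. By Theorem
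\ref{decomp}, $X_s\simeq H_s/\Delta^NH_s$ for all large $N$.

We now apply Harish-Chandra's descent, in the form given by the slice theorem
\cite{Lu}. The map $\g g_\C^{s_i}/\!/G_\C^{s_i}\to\g g_\C/\!/G_\C$ is \'etale
at the image of $s_i$, so a small $\Omega$ lifts to a neighbourhood of this
image. If $\omega_i$ is the preimage of that neighbourhood in $\g g^{s_i}$,
then $\chi^{-1}(\Omega)$ is the disjoint union of the open sets
$G\omega_i\simeq G\times^{G^{s_i}}\omega_i$. Restriction to the transversals
$\omega_i$ is therefore an isomorphism
$H_s(G,V)\simeq\bigoplus_iH_{s_i}(G^{s_i},V)$, and it commutes with
multiplication by invariant functions. On $\omega_i$, the function $\Delta$ is
the discriminant of $\g g^{s_i}$ times the nowhere vanishing invariant
function $y\mapsto\det(\ad y|_{\g g/\g g^{s_i}})$. The lemma follows.
\end{proof}

\section{Cuspidal modules}

In this section $\g g$ is semisimple and nonzero, and $\Cu=\Cu(e,\rho)$ is
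cuspidal. Let $I\subset\P$ be the ideal of $\overline O$, and let $\F_k$ be
the subsheaf of $i_+\E$ killed by $I^{k+1}$. Then $\F_k/\F_{k-1}$ is the
homogeneous bundle on $O$ with fibre
\begin{equation}\label{graded}
\rho\otimes S^k(N_e)\otimes\det N_e,\qquad
N_e=\g g_\C/[\g g_\C,e]\simeq(\g g_\C^e)^*.
\end{equation}
The Liouville form of $O$ trivializes the last factor $G_\C$-equivariantly. By
C3, the subspace of $\Cu$ killed by $I$ is thus $\Cu^0=H^0(O,\E)$.

\subsection{Realization by distributions}

\begin{prop}\label{real}
The following conditions are equivalent:

{\em(i)} $\Cu$ is isomorphic to a submodule of $\M$;

{\em(ii)} there is $y\in O\cap\g g$ such that $G^y$ fixes a nonzero vector of
the fibre $\E_y$.
\end{prop}

\begin{proof}
For $y\in O\cap\g g$, the orbit $Gy$ is open and closed in $O\cap\g g$. Let
$\mu$ be its Liouville measure. As $G^y$ acts on $\E_y$ through a finite
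group, it has a nonzero fixed vector in $\E_y$ if and only if it has one in
$\E_y^*$.

Suppose that $\Cu\subset\M$, and let $u$ be a nonzero element of $\Cu^0$. Its
support lies in $\overline O$. If it lay in $\partial O$, then $u$ would be
killed by a power of the ideal of $\partial O$, which is impossible for a
nonzero section over $U_\C$. So the support contains a point
$y\in O\cap\g g$. The variety $\overline O$ is then defined over $\R$, and it
is smooth along $Gy$. Each $v\in\Cu^0$ is killed by $I$, so near $Gy$ it has
the form $\lambda_v\mu$, where $\lambda_v$ is a generalized function on $Gy$.
Being $G$-finite, $\lambda_v$ is smooth. The linear form
$v\mapsto\lambda_v(y)$ is $G^y$-invariant, and it is nonzero on some translate
of $u$. Moreover $\lambda_{fv}(y)=f(y)\lambda_v(y)$ for $f\in\P$. Since $O$ is
open in the affine variety $\overline O$, the form factors through the
evaluation $\Cu^0\to\E_y$. This proves (ii).

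Conversely, a nonzero $G^y$-invariant form on $\E_y$ extends to a
$G$-invariant flat section $\lambda$ of $\E^*$ over $Gy$. This orbit is closed
in $U=U_\C\cap\g g$. By the definition of $i_+$ and Stokes' formula, the map
$v\mapsto\langle\lambda,v\rangle\mu$ on $\Cu^0$ extends to a $G$-equivariant
$\W$-linear map $\iota:\Cu\to\D'(U)$. It is nonzero, hence injective.

For $v\in\Cu^0$, the function $g\mapsto\langle\lambda(y),g^{-1}v(gy)\rangle$
is regular on the finite cover $G_\C/(G_\C^y)^0$ of $O$, so it is integral
over $\C[O]$. This ring is integral over $\C[\overline O]$, because
$\partial O$ has codimension at least $2$. Therefore
$\langle\lambda,v\rangle$ is bounded on bounded subsets of $Gy$. By the
theorem of Deligne and Ranga Rao \cite{R}, $\mu$ is a Radon measure on $\g g$.
So the $\langle\lambda,v\rangle\mu$ are Radon measures on $\g g$. They depend
equivariantly on $v$, hence belong to $\M$. Restriction to $U$ maps the
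submodule that they generate onto $\iota(\Cu)\simeq\Cu$, and this surjection
splits by C2.
\end{proof}

\subsection{Multiplicities}

Complete $e$ to an $sl_2$-triple $(e,h,f)$. Since $e$ is distinguished, the
centralizer $A$ of the triple in $G_\C$ is finite and isomorphic to $A(e)$.
Moreover $\g u=\g g_\C^e$ is nilpotent and $\g u=\bigoplus_{j\geq1}\g u_j$,
where $\ad h$ acts on $\g u_j$ by $2j$.

It is noted in \cite{BGR} that cuspidal modules have finite multiplicities,
and for $SL_n$ their characters are studied in \cite{CEE}. We need a formula
valid in all types.

\begin{prop}\label{mult}
We have
\begin{equation}\label{formula}
\dim(\Cu\otimes V)^G=\frac1{|A|}\sum_{a\in A}\tr\rho(a)\,\tr\pi(a)
\prod_{j\geq1}\Big(\frac j{j+1}\Big)^{\dim\g u_j^a}.
\end{equation}
This number is zero if every eigenvalue of $\pi(h)$ is smaller than
$\dim\g u$.
\end{prop}

\begin{proof}
Let $t\in\C^*$ act on $\g g_\C$ by $t^2$. The stabilizer of $e$ in
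$G_\C\times\C^*$ is $(A\times\Gamma)\ltimes\exp\g u$, where
$\Gamma=\{(t^{-h},t)\}$. Letting $\Gamma$ act trivially on $\rho$ makes $\E$,
and hence $i_+\E$, equivariant for $\C^*$. This gives a grading of
$(\Cu\otimes V)^G$.

If $\mathcal V$ is a homogeneous bundle on $O$, then Shapiro's lemma gives
$$(H^\bullet(O,\mathcal V)\otimes V)^G
=H^\bullet(\g u,\mathcal V_e\otimes V)^A,$$
which is the cohomology of the complex
$(\Lambda^\bullet\g u^*\otimes\mathcal V_e\otimes V)^A$. We apply this to the
bundles (\ref{graded}). The group $\Gamma$ acts by $t^{2j}$ on
$\g u_j^*\subset\Lambda^1\g u^*$, and by $t^{2j+2}$ on the copy of $\g u_j^*$
in $N_e$. A given weight thus occurs for only finitely many $k$, and we may
add Euler characteristics over $k$, weight by weight. By C3, $i_+\E$ has no
higher cohomology. So, up to a power of $t$, the Poincar\'e series of
$(\Cu\otimes V)^G$ is the expansion at $t=0$ of
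$$\Phi(t)=\frac1{|A|}\sum_{a\in A}\tr\rho(a)\,\tr\pi(at^{-h})
\prod_{j\geq1}\frac{\det(1-t^{2j}a\,|\,\g u_j^*)}
{\det(1-t^{2j+2}a\,|\,\g u_j^*)}.$$
This series has nonnegative integer coefficients and converges for $0<t<1$.
As $t\to1$ it tends to the right hand side of (\ref{formula}). This proves
(\ref{formula}) and shows that $\Phi$ is a Laurent polynomial.

Let $b$ be the largest eigenvalue of $\pi(h)$. Then $\Phi(t)=O(t^{-b})$ at $0$
and $\Phi(t)=O(t^{b-2\dim\g u})$ at infinity. If $\Phi\ne0$, we must have
$-b\leq b-2\dim\g u$, that is, $b\geq\dim\g u$.
\end{proof}

\section{Covariant distributions}

Let $x=s+e$ be the Jordan decomposition of an element of $\g g$. Write $Z$ for
the identity component of the centre of $G_\C^s$, put $L'_\C=G_\C^s/Z$, and
let $L'$ be the image of $G^s$ in $L'_\C$. The Lie algebra of $L'$ is
$\g l'=[\g g^s,\g g^s]$. The centralizer of $e$ in $L'_\C$ has component group
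$A(x)$, and its centralizer in $L'$ is the image of $G^x$.

\begin{defi}
Let $\rho$ be an irreducible representation of $A(x)$. We call $(x,\rho)$ an
{\it obstruction} if $\g l'\ne0$, if $(e,\rho)$ is a cuspidal pair for
$L'_\C$, and if the real centralizer $G^x$ fixes a nonzero vector of $\rho$.
We then put
$$m(x,\rho;V)=\dim(\Cu(e,\rho)\otimes V^Z)^{L'}.$$
\end{defi}

This integer is given by (\ref{formula}), applied to $L'_\C$ and $V^Z$.

\begin{theo}\label{crit}
The following conditions are equivalent:

{\em(i)} every $T\in\D'(\g g,V)^G$ is factorizable;

{\em(ii)} every tempered $T\in\D'(\g g,V)^G$ is factorizable with tempered
coefficients;

{\em(iii)} $m(x,\rho;V)=0$ for every obstruction $(x,\rho)$.
\end{theo}

\begin{proof}
By Theorem \ref{decomp}, (i) means that $X(G,V)=0$, and (i) implies (ii). If
$X(G,V)\ne0$, then it contains a nonzero element $(\phi\circ\chi)T$ with
$\phi$ of compact support. This element is tempered by Lemma \ref{temp} and is
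not factorizable. So (ii) implies (i).

Suppose that $m(x,\rho;V)\ne0$ for an obstruction with $x=s+e$. By Proposition
\ref{real}, we may view $\Cu=\Cu(e,\rho)$ as a submodule of $\M(L')$. Choose a
nonzero $T'\in(\Cu\otimes V^Z)^{L'}$, and let $\delta_s$ be the Dirac measure
at $s$ on the centre of $\g g^s$. By C2, the submodule of $\M(G^s)$ generated
by $\delta_s\otimes\Cu$ has no invariants. So $\delta_s\otimes T'$ is a
nonzero element of $X(G^s,V)$. All points of its support have semisimple part
$s$, so $X_s(G^s,V)\ne0$. By Lemma \ref{descent}, $X(G,V)\ne0$. Thus (i)
implies (iii).

We prove that (iii) implies $X(G,V)=0$ by induction on $\dim\g g$. The case
$\g g=0$ is trivial. Let $T\in X(G,V)$.

Assume first that the centre $\g z$ of $\g g$ is nonzero. Let $Z$ be the
identity component of the centre of $G_\C$, and let $G'$ be the image of $G$
in $G_\C/Z$. Then $T$ takes its values in $V^Z$. An obstruction for $G'$ is
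also one for $G$, so $(G',V^Z)$ satisfies (iii). For
$\varphi\in C_c^\infty(\g z)$, the map
$u\mapsto\langle u,\varphi\otimes\cdot\,\rangle$ sends $\M(G)_1$ onto a
submodule of $\M(G')$ without invariants. It therefore sends $T$ into
$X(G',V^Z)$, which is zero by induction. As $\varphi$ is arbitrary, $T=0$.

Assume now that $\g g$ is semisimple. Let $s\in\g g$ be semisimple and
nonzero, and let $(s'+e,\rho)$ be an obstruction for $G^s$. For all but
finitely many real $t$ we have $G_\C^{s'+ts}=(G_\C^s)^{s'}$. Then
$(s'+ts+e,\rho)$ is an obstruction for $G$, with the same integer $m$. So
$(G^s,V)$ satisfies (iii), and $X(G^s,V)=0$ by induction. By Lemma
\ref{descent}, $X_s(G,V)=0$ for every $s\ne0$. Hence every element of $X(G,V)$
is supported in $\N$, and in particular is tempered.

The Fourier transform commutes with $G$ and normalizes $\W$, so it preserves
the space of tempered elements of $\M_1$. Thus $\widehat T$ also lies in
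$X(G,V)$ and is supported in $\N$. It follows that the $\chi_j$ and the
$\partial(\chi_j)$ act locally nilpotently on the $\W$-module $M$ generated by
the coefficients of $T$.

If $T\ne0$, the finitely generated module $M$ has a simple quotient $\Cu$. The
image of $T$ in $(\Cu\otimes V)^G$ is nonzero, since its coefficients generate
$\Cu$. By C1, $\Cu$ is cuspidal, and by C2 it embeds in $M\subset\M$.
Proposition \ref{real} now gives an obstruction $(y,\E_y)$ with
$m(y,\E_y;V)\ne0$, contrary to (iii).
\end{proof}

\section{Case of the adjoint group}

From now on we are in the adjoint case, so $G$ is connected. The groups
$G_\C^s$ have connected centre, so $L'_\C$ is a product of simple adjoint
groups. Its cuspidal pairs are the products of cuspidal pairs of the factors.
By Lusztig's classification (\cite{L1}, \S\S10--15), a simple adjoint group
has at most one cuspidal pair, and it has one exactly in the following cases.

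\smallskip
L1. The Lie algebra is $so(d^2,\C)$, with $d\geq3$ and $d\not\equiv2\pmod 4$.
Under an $sl_2$-triple through $e$, the standard representation is a sum of
irreducible subspaces $E_1,\ldots,E_d$, with $\dim E_i=2i-1$. Let $\eps_i$ be
$-1$ on $E_i$ and $+1$ on its orthogonal. The images of the
$\eps_i\eps_{i+1}$ generate $A(e)$, and $\rho$ is the character equal to $-1$
on each of them.

\smallskip
L2. The Lie algebra is $sp(2n,\C)$, with $n=d(d+1)/2$ even. Now
$\dim E_i=2i$, the images of the $\eps_i$ generate $A(e)$, and $\rho$ is a
nontrivial character with values $\pm1$.

\smallskip
L3. The type is $G_2$, $F_4$ or $E_8$. The group $A(e)$ is the symmetric group
$S_3$, $S_4$ or $S_5$ respectively, and $\rho$ is the sign character.

\begin{theo}\label{list}
The following conditions are equivalent:

{\em(i)} for every $V$, every $T\in\D'(\g g,V)^G$ is factorizable;

{\em(ii)} for every $V$, every tempered $T\in\D'(\g g,V)^G$ is factorizable
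with tempered coefficients;

{\em(iii)} no simple ideal of $\g g$ is in the list {\em(a), (b), (c)} of the
introduction.
\end{theo}

\begin{proof}
Let $(x,\rho)$ be an obstruction. Every irreducible representation of $G_\C^s$
occurs in the restriction of some $V$, so $m(x,\rho;V)\ne0$ for some $V$. By
Theorem \ref{crit}, both (i) and (ii) say that there is no obstruction.

The component of an obstruction in a simple ideal is either an obstruction for
that ideal, or a regular semisimple element with the trivial representation.
At least one component is of the first kind. Conversely, any such family of
components gives an obstruction. So we may assume that $\g g$ is simple, and
we must show that an obstruction exists exactly when $\g g$ is in the list.

The smallest groups in L1 and L2 have types $B_4$, $D_8$ and $C_6$. Hence a
complex simple adjoint group has a nonabelian Levi subgroup with a cuspidal
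pair exactly when its type is one of those in (c). In types $G_2$, $F_4$ and
$E_8$, this subgroup is the whole group.

\smallskip
{\it Complex Lie algebras.} Here $G$ is a complex simple group, embedded
diagonally in the product $G_\C$ of $G$ and its complex conjugate. If the type
is not in (c), there is no obstruction. Otherwise choose $x=s+e$, with $G^s$
nonabelian, and a character $\rho_1$ such that $(e,\rho_1)$ is cuspidal for
the adjoint group of $G^s$. Then $(e,\rho_1\boxtimes\rho_1)$ is cuspidal for
$L'_\C$. Since $\rho_1^2=1$, the character $\rho_1\boxtimes\rho_1$ is trivial
on the diagonal subgroup $G^x$. So we have an obstruction.

\smallskip
In the remaining cases $\g g_\C$ is simple, and we may assume that its type is
in (c). Let $x=s+e\in\g g$, with $\g l'\ne0$ and $(e,\rho)$ cuspidal. Choose a
triple $(e,h,f)$ in $\g l'$. We must decide whether the character $\rho$ is
trivial on $G^x$.

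\smallskip
{\it Real forms of $G_2$, $F_4$, $E_8$.} We have $s=0$. The group $G_\C$ is
simply connected, so its group of real points is connected and equals $G$.
Complex conjugation acts on the centralizer $A\simeq S_k$ of the triple, where
$3\leq k\leq5$. This action is conjugation by some $w\in S_k$ with $w^2=1$.
Such a $w$ commutes with a transposition, and this transposition then lies in
$G^x$. So there is no obstruction.

\smallskip
Every other real form to be considered consists of the elements of $so(E)$ or
$sp(E)$ that commute with an antilinear map $J$ of the standard representation
$E$, where $J^2=\pm1$. Since $\g l'_\C$ has no factor of type $A$, the nonzero
eigenvalues of $s$ on $E$ are simple, and
$\ker s=E_1\oplus\cdots\oplus E_d$ as in L1 or L2. The $E_i$ are pairwise
nonisomorphic under the triple, so $J$ preserves each of them. We extend
$\eps_i$ by the identity on $(\ker s)^\perp$.

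\smallskip
{\it The algebras $sp(2n,\R)$ and $sp(p,q)$.} The $\eps_i$ commute with $J$,
so they lie in $Sp(2n,\R)$ or $Sp(p,q)$. These groups are connected. Hence
$G^x$ maps onto $A(x)$, and there is no obstruction.

\smallskip
{\it The algebras $so^*(2n)$.} Here $J^2=-1$, so $J$ cannot preserve the line
$E_1$. There is no such $x$.

\smallskip
{\it The algebras $so(p,q)$.} Here $J^2=1$, and we replace $E$ and the $E_i$
by their real points. Let $\nu$ be the character of $O(p,q)$ whose restriction
to $O(p)\times O(q)$ is the determinant of the first factor. Then $G$ is the
image of $SO(p,q)\cap\ker\nu$. The signature of $E_i$ is $(i,i-1)$ or
$(i-1,i)$, and we put $\eta_i=1$ or $\eta_i=-1$ accordingly. Then
$\nu(\eps_i)=(-1)^i\eta_i$, so
\begin{equation}\label{nu}
\nu(\eps_i\eps_{i+1})=-\eta_i\eta_{i+1}.
\end{equation}

The space $E'=(\ker s)^\perp$ is an orthogonal sum of $s$-stable subspaces of
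three kinds. Imaginary eigenvalues give definite planes, real eigenvalues give
hyperbolic planes, and the other eigenvalues give spaces of signature $(2,2)$.
The centralizer $C$ of $s$ in $O(E')$ is the corresponding product of groups
$U(1)$, $\R^*$ and $\C^*$. It lies in a complex torus that centralizes $x$, so
its image in $A(x)$ is trivial. The centralizer of $x$ in $SO(p,q)$ is
$C\times(B\ltimes R)$, where $B$ is generated by the $\eps_i\eps_{i+1}$ and
$R$ is connected and unipotent.

If $s$ has a nonzero real eigenvalue, then $\nu$ is nontrivial on $C$. So
$G^x$ maps onto $A(x)$, and $(x,\rho)$ is not an obstruction. Otherwise $C$ is
connected, both entries of the signature of $E'$ are even, and $G^x$ has the
same image in $A(x)$ as $B\cap\ker\nu$. The nontrivial character $\rho$ is
trivial on this group if and only if $\rho=\nu$ on $B$. By (\ref{nu}) and L1,
this means that all the $\eta_i$ are equal. So if an obstruction exists, then
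after possibly exchanging $p$ and $q$,
\begin{equation}\label{pq}
p-\frac{d(d+1)}2\quad\text{and}\quad q-\frac{d(d-1)}2
\quad\text{are even and nonnegative.}
\end{equation}
Conversely, suppose that (\ref{pq}) holds for some $d$ as in L1. Take all the
$\eta_i$ equal to $1$, write $E'$ as a sum of definite planes, and let $s$ act
on these planes with distinct nonzero imaginary eigenvalues. This gives an
obstruction.

For $d=3$, condition (\ref{pq}) is (a), and for $d=4$ it is (b). For odd
$d\geq5$, the two numbers $d(d\pm1)/2$ have opposite parities and are at least
$10$, so $\g g$ is again in (a). For $d\geq8$ divisible by $4$, they are both
even and at least $28$, so $\g g$ is again in (b).
\end{proof}

The adjoint representation requires no restriction on $\g g$. In this case we
may take $\gamma_1,\ldots,\gamma_\ell$ as the basis of covariant polynomials
\cite{K}.

\begin{theo}\label{adjoint}
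Let $\g g$ be any real reductive Lie algebra. Every $T\in\D'(\g g,\g g)^G$ can
be written $T=\theta_1\gamma_1+\cdots+\theta_\ell\gamma_\ell$ with real
invariant distributions $\theta_j$. If $T$ is tempered (resp.\ supported in
$\N$), the $\theta_j$ can be chosen tempered (resp.\ supported in $\N$).
\end{theo}

\begin{proof}
Take $V=\g g_\C$ and let $(x,\rho)$ be an obstruction, so that
$V^Z=\g g_\C^s$. We show that $m(x,\rho;V)=0$.

Suppose that $\g l'_\C$ has at least two simple factors. Then $\Cu(e,\rho)$ is
the tensor product of cuspidal modules of the factors, and none of these has
invariants. Each irreducible constituent of $\g g_\C^s$ is trivial on at least
one factor, so $m(x,\rho;V)=0$.

Suppose that $\g l'_\C$ is simple. Then $\g l'$ lies in an ideal of $\g g$
with simple complexification. By the proof of Theorem \ref{list}, we are in
case L1, and $\g l'_\C\simeq\Lambda^2(E_1\oplus\cdots\oplus E_d)$. The largest
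eigenvalue of $\ad h$ on $\g g_\C^s$ is $(2d-2)+(2d-4)=4d-6$. Under the
triple, $\Lambda^2E_k$ has $k-1$ irreducible summands, and $E_i\otimes E_k$
has $2i-1$ of them for $i<k$. Hence
$$\dim\g u=\sum_{k=1}^d\big((k-1)+(k-1)^2\big)=\frac{d^3-d}3,$$
which exceeds $4d-6$ for $d\geq3$. So $m(x,\rho;V)=0$ by Proposition
\ref{mult}.

Theorems \ref{crit} and \ref{decomp} now give the factorization with complex
coefficients. Since the $\gamma_j$ are real, we may take real parts.
\end{proof}

\section{Case of $so(6,3)$}\label{so63}

Here $G_\C=SO(9,\C)$. The obstructions are the pairs $(e,\rho)$, where $e$ is
nilpotent and $E_1,E_2,E_3$ have signatures $(1,0)$, $(2,1)$, $(3,2)$. The
group $A$ consists of $1$ and the three elements $a_i=-\eps_i$, with
$\rho(a_1)=\rho(a_3)=-1$ and $\rho(a_2)=1$.

The indices $j$ occurring in $\g u$ are $1$ for $\Lambda^2E_2$; $1,3$ for
$\Lambda^2E_3$; $1$ for $E_1\otimes E_2$; $2$ for $E_1\otimes E_3$; and
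$1,2,3$ for $E_2\otimes E_3$. For $a=1,a_1,a_2,a_3$, the product in
(\ref{formula}) is therefore $\frac1{64},\frac3{64},\frac8{64},\frac6{64}$. So
all covariant distributions with values in $V$ are factorizable if and only if
the integer
$$m(V)=\frac1{256}\big(\dim V-3\tr\pi(a_1)+8\tr\pi(a_2)-6\tr\pi(a_3)\big)$$
is zero. For the first exterior powers we find:
$$\begin{array}{c|rrrr|c}
V&\dim V&\tr\pi(a_1)&\tr\pi(a_2)&\tr\pi(a_3)&m(V)\\ \hline
\C&1&1&1&1&0\\
\C^9&9&-7&-3&1&0\\
\Lambda^2\C^9&36&20&0&-4&0\\
\Lambda^3\C^9&84&-28&8&-4&1
\end{array}$$

In the last case there is a simple counterexample. Let $E_+\subset\R^9$ be the
sum of the eigenspaces of $h$ with positive eigenvalue. It has dimension $3$.
Let $v$ be a generator of $\Lambda^3E_+$.

\begin{prop}
The formula
$$\langle T,\varphi\rangle=\int_{G/G^e}\varphi(\Ad(g)e)\,\pi(g)v\;d\mu(g)$$
defines a covariant tempered distribution on $so(6,3)$, with values in
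$\Lambda^3\R^9$, which is not factorizable.
\end{prop}

\begin{proof}
The algebra $\g u$ preserves $E_+$ and acts nilpotently on it, so it kills
$v$. The space $E_+$ meets $E_1,E_2,E_3$ in dimensions $0,1,2$, so $\eps_1$
and $\eps_3$ fix $v$, while $\eps_2v=-v$. Thus $G_\C^e$ acts on $v$ by $\rho$,
and $G^e$ fixes $v$. The coefficients of $T$ are therefore among the Radon
measures constructed in the proof of Proposition \ref{real}, and $T$ is
tempered by Lemma \ref{temp}. By restriction to $U$, the module generated by
these coefficients maps onto $\Cu(e,\rho)$. By D2 and C2, it is not contained
in $\M_0$. So $T$ is not factorizable, by Theorem \ref{decomp}.
\end{proof}

\begin{rem}
When the conditions of Theorem \ref{crit} fail, one may still ask whether
$T=\sum\theta_iP_i$ holds with coefficients that are not invariant. Our proofs
do not decide this weaker question. Nor do they use or decide Problems 2 and 3
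of \cite{B}, which were proposed as a way to it.
\end{rem}

\section{Appendix}

We prove Lemma \ref{temp}. Fix euclidean norms on $\g g$ and $V$. Let
$K\subset\R^\ell$ be a closed ball such that $Y=\chi^{-1}(K)$ contains the
support of $T$. There are finitely many conjugacy classes of Cartan
subalgebras, and $\chi$ is proper on each Cartan subalgebra. Moreover, the
closure of any orbit $Gx$ contains the semisimple part of $x$. Hence some open
ball $B\subset\g g$ meets every $G$-orbit in $Y$.

Put $|g|=\|\Ad g\|+\|\Ad g^{-1}\|+\|\pi(g)^{-1}\|$. For $R\geq1$, let $c(R)$
be the infimum of the numbers $c\geq1$ such that every $x\in Y$ with
$\|x\|\leq R$ is sent into $B$ by some $g\in G$ with $|g|\leq c$. It is finite
by compactness. The group $G$ is semialgebraic, so $c(R)$ is a semialgebraic
function of $R$ by the Tarski--Seidenberg theorem. As it is also
nondecreasing, $c(R)<CR^N$ for some constants $C$ and $N$.

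Let $B'$ be the compact set of points at distance at most $1$ from $B$, and
let $k$ be the order of $T$ near $B'$. Take $x\in Y$ with $\|x\|\leq R$, and
choose $g$ with $\Ad(g)x\in B$ and $|g|\leq CR^N$. If $\varphi$ is supported
in the ball of centre $x$ and radius $(CR^N)^{-1}$, then
$\varphi\circ\Ad g^{-1}$ is supported in $B'$. By covariance,
$$\|\langle T,\varphi\rangle\|
=\|\pi(g)^{-1}\langle T,\varphi\circ\Ad g^{-1}\rangle\|
\leq C'R^{N(k+1)}\|\varphi\|_{C^k}.$$

Now let $\varphi$ be any test function supported in $\{\|x\|\leq R\}$. Cut it
by a periodic partition of unity, rescaled so that the pieces have diameter at
most $(CR^N)^{-1}$. The number of pieces and the $C^k$ norms of the cutoff
functions are bounded by a polynomial in $R$. The pieces whose support misses
$Y$ are killed by $T$, and the estimate above applies to the others. We obtain
$$\|\langle T,\varphi\rangle\|\leq C''R^{N'}\|\varphi\|_{C^k},$$
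with $C''$, $N'$ and $k$ independent of $R$. By a dyadic partition of unity,
$T$ is tempered.\qed

\begin{thebibliography}{BGR}

\bibitem[BGR]{BGR}\textsc{G. Bellamy, S. Gunningham, S. Raskin}\quad
{\it Projective generation for equivariant $D$-modules}, Transform. Groups
{\bf 27} (2022); arXiv:1905.05073.

\bibitem[B]{B}\textsc{A. Bouaziz}\quad {\it Sur les distributions covariantes
dans les alg\`ebres de Lie r\'eductives}, arXiv:0901.3049.

\bibitem[BK]{BK}\textsc{A. Bouaziz, N. Kamoun}\quad {\it \'Equations
diff\'erentielles invariantes sur les groupes et alg\`ebres de Lie
r\'eductifs}, Ann. Inst. Fourier {\bf 50} (2000), 1799--1857.

\bibitem[CEE]{CEE}\textsc{D. Calaque, B. Enriquez, P. Etingof}\quad
{\it Universal KZB equations I: the elliptic case}, arXiv:math/0702670.

\bibitem[G]{Gu}\textsc{S. Gunningham}\quad {\it Generalized Springer theory
for $D$-modules on a reductive Lie algebra}, Selecta Math. {\bf 24} (2018),
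4223--4277; corrected version, arXiv:1510.02452v4.

\bibitem[HK]{HK}\textsc{R. Hotta, M. Kashiwara}\quad {\it The invariant
holonomic system on a semisimple Lie algebra}, Invent. Math. {\bf 75} (1984),
327--358.

\bibitem[K]{K}\textsc{B. Kostant}\quad {\it Lie group representations on
polynomial rings}, Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[La]{La}\textsc{P. Lavaud}\quad {\it Invariant generalized functions
on $sl(2,\R)$ with values in a $sl(2,\R)$-module}, J. Funct. Anal. {\bf 219}
(2005), 226--244.

\bibitem[LS1]{LS1}\textsc{T. Levasseur, J.T. Stafford}\quad {\it Invariant
differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math.
Soc. {\bf 8} (1995), 365--372.

\bibitem[LS2]{LS2}\textsc{T. Levasseur, J.T. Stafford}\quad {\it The kernel of
an homomorphism of Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29}
(1996), 385--397.

\bibitem[Lu]{Lu}\textsc{D. Luna}\quad {\it Slices \'etales}, M\'em. Soc. Math.
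France {\bf 33} (1973), 81--105.

\bibitem[Lz1]{L1}\textsc{G. Lusztig}\quad {\it Intersection cohomology
complexes on a reductive group}, Invent. Math. {\bf 75} (1984), 205--272.

\bibitem[Lz2]{L2}\textsc{G. Lusztig}\quad {\it Character sheaves V}, Adv.
Math. {\bf 61} (1986), 103--155.

\bibitem[Lz3]{L3}\textsc{G. Lusztig}\quad {\it Fourier transforms on a
semisimple Lie algebra over $\mathbb F_q$}, Lecture Notes in Math. {\bf 1271},
Springer, 1987, 177--188.

\bibitem[M]{M}\textsc{I. Mirkovi\'c}\quad {\it Character sheaves on reductive
Lie algebras}, Mosc. Math. J. {\bf 4} (2004), 897--910.

\bibitem[O]{O}\textsc{A.I. Oksak}\quad {\it On invariant and covariant
Schwartz distributions in the case of a compact linear group}, Commun. Math.
Phys. {\bf 46} (1976), 269--287.

\bibitem[R]{R}\textsc{R. Ranga Rao}\quad {\it Orbital integrals in reductive
groups}, Ann. of Math. {\bf 96} (1972), 505--510.

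\bibitem[S]{S}\textsc{A. Saidi}\quad {\it On covariant functions and
distributions under the action of a compact group}, arXiv:0902.1383.

\end{thebibliography}
\end{document}
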